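# Persistence versus extinction in two habitats: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel, Lavigne and Roques proved that a population under mutation, quadratic selection and migration between two habitats persists or dies out according to the sign of a principal eigenvalue $\lambda$. We give a short proof that needs no Harnack inequality, no regularity theory and no strong maximum principle. The principal eigenfunction is built as a mixture of Gaussians. One barrier then shows that each Malthusian population has exact order $e^{-\lambda t}$, and every case of the theorem follows from this estimate, for a larger class of initial data. The mixture also replaces the moving-plane argument in the study of $\lambda$.

## 1. The theorem and earlier work

### Setting

Throughout, $\{i,j\}=\{1,2\}$, $\mathbf 1=(1,1)$, and inequalities between pairs are componentwise. Fix $n\ge1$, $\mu>0$, $\beta\ge0$, real numbers $\rho_1,\rho_2$ and positive numbers $\delta_{11},\delta_{12},\delta_{21},\delta_{22}$. Put $O_1=(-\beta,0,\dots,0)\in\mathbb R^n$, $O_2=-O_1$, and

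$$r_i(x)=\rho_i-\tfrac12|x-O_i|^2,\qquad L_i=\tfrac{\mu^2}{2}\Delta+r_i-\delta_{ii},\qquad (Lf)_i=L_if_i+\delta_{ij}f_j .$$

The *Malthusian* and *logistic* models of [HLR] are, respectively,

$$\partial_tu=Lu\qquad\text{and}\qquad \partial_t\hat u_i=(L\hat u)_i-\hat u_i\int\hat u_i\,dx .$$

A *solution* is of class $C^{1,2}([0,\infty)\times\mathbb R^n)$ and tends to $0$ as $|x|\to\infty$, locally uniformly in $t$.

The coefficients are *symmetric* if $\rho_1=\rho_2=r_{\max}$ and all four migration rates equal $\delta$. A pair $f$ is *symmetric* if $f_2(x)=f_1(-x_1,x_2,\dots,x_n)$. As in [HLR], the logistic model is considered only for symmetric coefficients and data.

The initial data $u_1^0,u_2^0$ are nonnegative, nonzero functions in the space

$$X=\Big\{f\in C^2(\mathbb R^n):\ \|f\|_X=\sum_{k\le2}\|D^kf\|_\infty+\int(1+|x|^2)|f|<\infty\Big\}.$$

This is implied by hypotheses (H1)–(H3) of [HLR]. Those ask for data in the Hölder space $C^{2,\alpha}(\mathbb R^n)$ with a radial majorant $g$ such that $r^{n+1}g(r)$ is integrable.

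The following well-posedness statement contains [HLR, Theorem 2.1]. It is proved in Section 4.

**Proposition 1.** *The Malthusian problem has a unique solution $u$, and $u>0$ for $t>0$. The sizes $N_i=\int u_i\,dx$ are positive and $C^1$, the functions $t\mapsto\int r_iu_i\,dx$ are continuous, and*

$$N_i'=\int r_iu_i\,dx-\delta_{ii}N_i+\delta_{ij}N_j.\tag{1}$$

*For symmetric coefficients and data, $u$ is symmetric, so $N_1=N_2=N$. The logistic problem then has a unique symmetric solution with continuous size $\hat N=\int\hat u_i\,dx$, namely*

$$\hat u=\frac{u}{1+\int_0^tN},\qquad \hat N=\frac{N}{1+\int_0^tN}.\tag{2}$$

*It satisfies $\hat N'=\int r_i\hat u_i\,dx-\hat N^2$.*

The threshold is defined in [HLR] as $\lambda=\lim_{R\to\infty}\lambda^R$. Here $\lambda^R$ is the unique number for which $L\psi=-\lambda^R\psi$ has a solution that is $C^2$ and positive in the ball $B_R$, continuous on its closure, and zero on $\partial B_R$ (see [S], [BS]). This definition is part of the statement. We use it only to check that the eigenvalue we construct equals $\lambda$.

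**Main Theorem.**

**(a)** *The equation $L\varphi=-\lambda\varphi$ has a positive solution in the Schwartz class.*

**(b)** *For every initial datum there are $c,C>0$ such that the Malthusian sizes satisfy*

$$c\,e^{-\lambda t}\le N_i(t)\le C\,e^{-\lambda t}\qquad(t\ge0,\ i=1,2).\tag{3}$$

*Thus both sizes tend to $\infty$ if $\lambda<0$ and to $0$ if $\lambda>0$. If $\lambda=0$, they stay bounded, and $\varphi$ is a bounded positive stationary solution of finite size.*

**(c)** *In the logistic model, $0<\liminf_{t\to\infty}\hat N\le\limsup_{t\to\infty}\hat N<\infty$ if $\lambda<0$, and $\hat N\to0$ if $\lambda\ge0$.*

### What was known

The sign criteria in (b) and (c) are Theorems 2.4 and 2.5 of [HLR], where they carry two restrictions. For $\lambda\ge0$, the data must have compact support. For $\lambda<0$, the two-sided bound in (c) is stated for data lying between two positive multiples of $\varphi$, and only $\limsup\hat N>0$ is stated in general.

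Alfaro, Hamel, Patout and Roques [AHPR, Proposition 2.2] treat the logistic model with several habitats. They also assume compact support for extinction and obtain a $\limsup$ for persistence. They take the eigenfunction from [HLR] or from the classical theory of cooperative Schrödinger systems.

That variational route needs a compact Sobolev embedding, elliptic regularity, the strong maximum principle and a decay estimate. Infinite-dimensional Krein–Rutman theory [FGM] is another general route. I know of no simpler published proof of the theorem.

### What is new

The proof below uses calculus, basic integration theory, weak compactness of probability measures on a compact set, and the Perron–Frobenius theorem for matrices. It gives the sharp estimate (3) and removes both restrictions on the data.

| Step | In [HLR] | Here |
|---|---|---|
| Eigenfunction | Harnack inequality for systems, elliptic estimates, strong maximum principle, decay barrier | One Gaussian identity and a matrix eigenvector |
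| Large time | Separate arguments according to the sign of $\lambda$, the model and the data | The single estimate (3) |
| Cauchy problem | Cited existence and comparison theorems, parabolic estimates | An explicit series |
| Monotonicity of $\lambda$ in $\beta$ | Moving planes for systems | The Gaussians are centred between the optima |

The construction uses the quadratic form of the fitness, which is the setting of [HLR].

**Credits.** The change of unknown (2), and the use of a Rayleigh quotient and concavity in Section 5, come from [HLR]. Touching arguments are classical, and barriers with an exponentially decaying correction go back to Fife and McLeod [FM]. Mehler's formula was used for one habitat in [AC].

For $n=1$ and symmetric coefficients, $-L$ is the quantum Rabi Hamiltonian up to a constant (see [HH]), and our Gaussians are its coherent states. Finite superpositions of such states are familiar trial functions in physics (see [CZZ]). I have not found the exact positive representation of Lemma 2 in the literature.

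## 2. The eigenfunction is a mixture of Gaussians

Let $G_a(x)=e^{-|x-a|^2/(2\mu)}$. Then

$$\tfrac{\mu^2}{2}\Delta G_a=\tfrac12\big(|x-a|^2-\mu n\big)G_a,\qquad \mu\nabla_aG_a=(x-a)G_a .$$

Since $r_i(x)=r_i(a)+(O_i-a)\cdot(x-a)-\frac12|x-a|^2$, we obtain

$$L_iG_a=b_i(a)\,G_a+\mu\,(O_i-a)\cdot\nabla_aG_a,\qquad b_i(a)=r_i(a)-\delta_{ii}-\tfrac{\mu n}2.\tag{4}$$

In words, habitat $i$ changes the weight of a Gaussian and moves its centre towards $O_i$.

**Lemma 2.** *There are $\lambda_*\in\mathbb R$ and nonzero finite positive measures $\nu_1,\nu_2$ on the segment $[O_1,O_2]$ such that*

$$\varphi_i(x)=\int G_a(x)\,d\nu_i(a)\qquad\text{satisfies}\qquad L\varphi=-\lambda_*\varphi .$$

*In particular, $\varphi_1$ and $\varphi_2$ are positive Schwartz functions.*

*Proof.* For an integer $K\ge1$, put $a_k=O_1+\frac kK(O_2-O_1)$ and $g_k=G_{a_k}$. Then $O_1-a_k=k(a_{k-1}-a_k)$ and $O_2-a_k=(K-k)(a_{k+1}-a_k)$. By (4) and Taylor's formula, uniformly in $x$ and $0\le k\le K$,

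$$\begin{aligned}
L_1g_k&=b_1(a_k)g_k+\mu k\,(g_{k-1}-g_k)+O(1/K),\\
L_2g_k&=b_2(a_k)g_k+\mu(K-k)(g_{k+1}-g_k)+O(1/K).
\end{aligned}$$

The functions $g_{-1}$ and $g_{K+1}$ occur with coefficient zero. Also $L(g_ke_i)=(L_ig_k)e_i+\delta_{ji}g_ke_j$, where $e_1,e_2$ is the standard basis of $\mathbb R^2$.

Up to $O(1/K)$, these formulas express each $L(g_ke_i)$ as a combination of the $2K+2$ pairs $g_le_1,g_le_2$, $0\le l\le K$. Let $M$ be the matrix whose column $(k,i)$ lists the coefficients. Its off-diagonal entries are nonnegative. Its column sums are $b_i(a_k)+\delta_{ji}$, which are bounded independently of $K$.

By Perron–Frobenius, a nonnegative matrix has a nonnegative eigenvector. Applying this to $M$ plus a multiple of the identity gives a probability vector $p$ with $Mp=-\lambda_Kp$. Summing the entries shows that $-\lambda_K$ is an average of the column sums, so $\lambda_K$ is bounded. The pair $\varphi^K=\sum_{k,i}p_{k,i}\,g_ke_i$ satisfies

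$$L\varphi^K=-\lambda_K\varphi^K+O(1/K).$$

Regard $p$ as a probability measure on $[O_1,O_2]\times\{1,2\}$. Along a subsequence, it converges weakly to some $(\nu_1,\nu_2)$, and $\lambda_K\to\lambda_*$. For fixed $x$, both $G_a(x)$ and $\Delta G_a(x)$ are continuous in $a$. Hence $L\varphi=-\lambda_*\varphi$ in the limit.

Some $\nu_j$ is nonzero, so $\varphi_j>0$. If $\nu_i$ were zero, the $i$-th equation would read $\delta_{ij}\varphi_j=0$. So both measures are nonzero. ∎

## 3. Proof of the Main Theorem

The second-derivative test and $\delta_{ij}>0$ give the following fact for $C^2$ pairs:

$$\text{if } f\ge0 \text{ near } x \text{ and } f_i(x)=0,\text{ then } (Lf)_i(x)\ge0.\tag{5}$$

**Lemma 3 (comparison).** *Let $v\in C^{1,2}([0,\infty)\times\mathbb R^n)^2$ satisfy $\partial_tv\ge Lv$ and $v(0)\ge0$. Suppose that $\liminf_{|x|\to\infty}v\ge0$, locally uniformly in $t$. Then $v\ge0$.*

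*Proof.* Choose $\gamma>0$ with $L\mathbf 1<\gamma\mathbf 1$. For $\varepsilon>0$, the pair $f=v+\varepsilon e^{\gamma t}\mathbf 1$ satisfies $\partial_tf>Lf$. It is positive at $t=0$ and, on bounded time intervals, for large $|x|$. At a first zero of a component $f_i$, (5) would give $\partial_tf_i\le0\le(Lf)_i$, a contradiction. So $f>0$. Let $\varepsilon\to0$. ∎

**Step 1: the barrier.** Let $\kappa>0$. The pair $(L+\lambda_*+\kappa)\mathbf 1$ is negative outside a ball, because $r_i\to-\infty$. On that ball, $\varphi$ is bounded below by a positive constant. So for a large constant $A$, the pair $w=A\varphi-\mathbf 1$ satisfies

$$(L+\lambda_*+\kappa)w=\kappa A\varphi-(L+\lambda_*+\kappa)\mathbf 1\ge0.\tag{6}$$

We also take $A$ so large that $w>0$ on $B_1$. Note that $w<0$ for large $|x|$.

**Step 2: $\lambda_*=\lambda$.** Take $R$ so large that $w<0$ for $|x|\ge R-1$. Let $\psi$ be the Dirichlet eigenfunction on $B_R$.

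First scale $\psi$ so that $\max_{x,i}\psi_i/\varphi_i=1$. The maximum is attained inside $B_R$, and there (5) gives

$$0\le\big(L(\varphi-\psi)\big)_i=(\lambda^R-\lambda_*)\psi_i .$$

Next scale $\psi$ so that $\max_{x,i}w_i/\psi_i=1$. This maximum is also attained inside $B_R$, and there (5) and (6) give

$$0\le\big(L(\psi-w)\big)_i\le(\lambda_*+\kappa-\lambda^R)\psi_i .$$

So $\lambda_*\le\lambda^R\le\lambda_*+\kappa$ for all large $R$. Since $\kappa$ is arbitrary, $\lambda^R\to\lambda_*$. With Lemma 2, this proves (a).

**Step 3: the estimate (3).** Take $\kappa=1$ and absorb $A$ into $\varphi$, so that $w=\varphi-\mathbf 1$. Define

$$\overline z=e^{-\lambda t}(\varphi-e^{-t}w),\qquad \underline z=e^{-\lambda t}(\varphi+e^{-t}w).$$

By (6), $\partial_t\overline z\ge L\overline z$ and $\partial_t\underline z\le L\underline z$. Below, the positive constants $c,C$ may change from line to line.

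The pair $\underline z(0)=2\varphi-\mathbf 1$ is negative outside a ball, and $u(1)>0$. So $u(1)\ge c\,\underline z(0)$, and Lemma 3 gives $u(t+1)\ge c\,\underline z(t)$. On $B_1$ we have $\underline z\ge e^{-\lambda t}\mathbf 1$. Integrating over $B_1$ proves the lower bound in (3) for $t\ge1$. It extends to $[0,1]$ because $N_i$ is positive and continuous.

Since $\overline z(0)=\mathbf 1$, Lemma 3 also gives $u\le C\overline z$, and hence $u\le Ce^{-\lambda t}\mathbf 1$. Put $S=N_1+N_2$ and $q_i=r_i-\delta_{ii}+\delta_{ji}+\lambda+1$. The positive part $q_i^+$ has compact support, so (1) gives

$$S'+(\lambda+1)S=\sum_i\int q_iu_i\le\sum_i\int q_i^+u_i\le Ce^{-\lambda t}.$$

Thus $(e^{(\lambda+1)t}S)'\le Ce^t$, and so $S\le Ce^{-\lambda t}$. This proves (b).

**Step 4: the logistic model.** Inserting (3) into (2) gives

$$\frac{c\,e^{-\lambda t}}{1+C\int_0^te^{-\lambda s}ds}\le\hat N(t)\le\frac{C\,e^{-\lambda t}}{1+c\int_0^te^{-\lambda s}ds}.$$

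If $\lambda<0$, the two bounds tend to $c|\lambda|/C$ and $C|\lambda|/c$. If $\lambda\ge0$, the upper bound tends to $0$. This proves (c). ∎

## 4. The Cauchy problem

We now prove Proposition 1. Of the results above, only Lemma 3 is used.

**Existence.** For $f\in X$, let $\theta(s,x)=\mathbb E f(x+\mu\sqrt s\,Z)$, where $Z$ is a standard Gaussian vector. This function is $C^{1,2}$ up to $s=0$ and solves $\partial_s\theta=\frac{\mu^2}2\Delta\theta$. With $\sigma=\cosh\mu t$ and $\tau=\tanh\mu t$, Mehler's formula reads

$$(P^i_tf)(O_i+y)=e^{(\rho_i-\delta_{ii})t}\,\sigma^{-n/2}\,e^{-\tau|y|^2/(2\mu)}\;\theta\big(\tau/\mu,\ O_i+y/\sigma\big).$$

The chain rule and $\tau^2+\sigma^{-2}=1$ give $\partial_tP^i_tf=L_iP^i_tf$, and clearly $P^i_0f=f$. The operator $P_t^i$ is a Gaussian average, followed by a dilation and multiplication by a Gaussian. Each of these operations is bounded on $X$, uniformly for $t\in[0,T]$.

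Define the terms of the Duhamel series by

$$u_i^{(0)}(t)=P^i_tu_i^0,\qquad u_i^{(k+1)}(t)=\delta_{ij}\int_0^tP^i_{t-s}\,u_j^{(k)}(s)\,ds .$$

By induction, they are nonnegative and $C^{1,2}$, and for $t\le T$,

$$\|u_i^{(k)}(t)\|_X\le C_T^{k+1}\frac{t^k}{k!},\qquad \partial_tu_i^{(k+1)}=L_iu_i^{(k+1)}+\delta_{ij}u_j^{(k)}.$$

Hence $u=\sum_ku^{(k)}$ converges locally in $C^{1,2}$ and satisfies $\partial_tu=Lu$, $u(0)=u^0$. Moreover $u_i(t)\ge P_t^iu_i^0>0$ for $t>0$, and $u_i(t)$ is bounded in $X$ for $t\le T$.

Functions in a bounded subset of $X$ tend to $0$ uniformly at infinity. Indeed, $|f(x)|\ge\varepsilon$ forces $|f|\ge\varepsilon/2$ on a ball of fixed radius about $x$, and the second moment then bounds $|x|$. So $u$ is a solution. It is unique by Lemma 3.

**The sizes.** Let $\zeta=1$ or $\zeta=|x-O_i|^2$. Let $\chi$ be a smooth, compactly supported, radially nonincreasing function equal to $1$ near $0$. Multiply the $i$-th equation by $\zeta(x)\chi(x/R)$, integrate by parts twice, and let $R\to\infty$. This gives

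$$\int\zeta u_i(t)-\int\zeta u_i^0=\int_0^t\!\!\int\big(u_i\,L_i\zeta+\delta_{ij}\,\zeta u_j\big)\,dx\,ds .$$

The term containing $|x-O_i|^2\zeta u_i$ converges by monotone convergence. All other terms have finite limits by dominated convergence, since $\Delta(\zeta\chi(\cdot/R))$ is uniformly bounded and $u_1,u_2$ are bounded in $X$. So the first term is integrable too.

Thus $N_i$ and $\int|x-O_i|^2u_i$ are continuous in $t$, and so is $\int r_iu_i$. The identity with $\zeta=1$ now gives $N_i\in C^1$ and (1).

**The symmetric case.** Reflecting $x_1$ and exchanging the components preserves the problem, so $u$ is symmetric by uniqueness. Put $E=1+\int_0^tN$. Then $\hat u=u/E$ has size $\hat N=E'/E$, so it solves the logistic problem. The equation for $\hat N$ follows from (1).

Conversely, let $\hat u$ be a symmetric logistic solution with continuous size $\hat N$, and put $E=\exp\int_0^t\hat N$. Then $E\hat u$ solves the Malthusian problem, so $E\hat u=u$. Hence $E'=E\hat N=N$, which gives (2). ∎

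The proof of the Main Theorem is now complete.

## 5. Dependence on the parameters

This section is not needed for the Main Theorem. It reproves Proposition 2.7 of [HLR] and gives a quantitative form of their Theorem 2.9. The coefficients are symmetric, $m_D=2\beta^2$, and $\ell=\lambda+r_{\max}$.

**Proposition 4.** *The number $\ell$ is independent of $r_{\max}$ and continuous in $\delta>0$, $m_D\ge0$, $\mu>0$ jointly. Moreover:*

1. *It is concave and nondecreasing in $\delta$, and strictly increasing if $m_D>0$. It tends to $\mu n/2$ as $\delta\to0$ and to $\mu n/2+m_D/4$ as $\delta\to\infty$.*
2. *It is strictly increasing in $m_D$. It equals $\mu n/2$ at $m_D=0$ and tends to $\mu n/2+\delta$ as $m_D\to\infty$.*
3. *It is strictly increasing in $\mu$. It tends to $\infty$ as $\mu\to\infty$, and to a limit in $[0,\min(\delta,m_D/4)]$ as $\mu\to0$.*

In particular, if $\mu n/2<r_{\max}<\mu n/2+m_D/4$, then $\lambda$ changes sign at exactly one value of $\delta$. This is the lethal migration threshold of [HLR]. The thresholds in $m_D$, $\mu$ and $r_{\max}$ follow in the same way.

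*Proof.* Normalise $\int|\varphi|^2=1$, and put

$$Q(f)=\frac12\sum_i\int\big(\mu^2|\nabla f_i|^2+|x-O_i|^2f_i^2\big)+\delta\int(f_1-f_2)^2 .$$

For $f\in C_c^\infty(\mathbb R^n)^2$, multiply the $i$-th eigenvalue equation by $f_i^2/\varphi_i$, integrate and sum. This gives the classical ground-state identity

$$Q(f)-\ell\int|f|^2=\frac{\mu^2}2\sum_i\int\varphi_i^2\Big|\nabla\frac{f_i}{\varphi_i}\Big|^2+\delta\int\varphi_1\varphi_2\Big(\frac{f_1}{\varphi_1}-\frac{f_2}{\varphi_2}\Big)^2\ge0 .$$

By cutting off, the inequality extends to Schwartz pairs. Also $Q(\varphi)=\ell$. So $\ell$ is the minimum of $Q$ over normalised Schwartz pairs, and it does not depend on $r_{\max}$.

For each such pair, $Q-\beta^2/2$ is affine in $(\delta,\beta,\mu^2)\in(0,\infty)\times\mathbb R\times(0,\infty)$. So $\ell-\beta^2/2$ is concave on this open set, and hence continuous.

*Monotonicity.* Lowering $\mu$ strictly lowers $Q(\varphi)$. Lowering $\delta$ does not raise $Q(\varphi)$, and strictly lowers it unless $\varphi_1=\varphi_2$. In that case the eigenvalue equations give $r_1=r_2$, that is, $\beta=0$.

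Now let $\beta>0$. Replacing $\beta$ by $\beta-h$ changes $Q(\varphi)$ by $-hI+h^2/2$, where

$$I=\int(\beta+x_1)\varphi_1^2+\int(\beta-x_1)\varphi_2^2 .$$

A product $G_aG_{a'}$ is a positive multiple of a Gaussian centred at $(a+a')/2$. By Lemma 2, each $\varphi_i^2$ is therefore a mixture of Gaussians centred on $[O_1,O_2]$. So both integrals are nonnegative, and $I=0$ only if each $\nu_i$ is concentrated at $O_i$. In that case (4) and the first eigenvalue equation would make $G_{O_2}$ a multiple of $G_{O_1}$, which is false.

Thus $I>0$, and $\ell(\beta-h)<\ell(\beta)$ for small $h>0$. On any interval $[\beta_0,\beta_1]\subset[0,\infty)$, the continuous function $\ell$ can therefore attain its minimum only at $\beta_0$. So it is strictly increasing.

*Limits.* For $\omega\ge0$ and a Schwartz function $g$, expanding $\int|\mu\nabla g+\omega(x-a)g|^2\ge0$ gives

$$\int\big(\mu^2|\nabla g|^2+\omega^2|x-a|^2g^2\big)\ge\mu n\omega\int g^2,\tag{7}$$

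with equality for $\omega=1$, $g=G_a$. Together with the test pairs $(G_{O_1},0)$ and $(G_0,G_0)$, this yields

$$\frac{\mu n}2\le\ell\le\frac{\mu n}2+\min\Big(\delta,\frac{\beta^2}2\Big).$$

Only the lower bounds as $\delta\to\infty$ and as $\beta\to\infty$ remain to be proved.

Completing the square gives $\beta x_1(f_1^2-f_2^2)+\delta(f_1-f_2)^2\ge-\frac{\beta^2}{2\delta}|x|^2|f|^2$. So for $\delta>\beta^2$, (7) with $a=0$ gives

$$\ell\ge\frac{\beta^2}2+\frac{\mu n}2\sqrt{1-\beta^2/\delta},$$

which settles $\delta\to\infty$.

Finally, $2\beta\le|x-O_1|+|x-O_2|$, so Cauchy–Schwarz gives $2\beta\int\varphi_1\varphi_2\le\sqrt{2\ell}\le\sqrt{\mu n+2\delta}$. By (7),

$$\ell\ge\frac{\mu n}2+\delta\Big(1-2\int\varphi_1\varphi_2\Big)\ge\frac{\mu n}2+\delta-\frac{\delta\sqrt{\mu n+2\delta}}{\beta},$$

which settles $\beta\to\infty$. ∎

**Proposition 5.** *For symmetric coefficients and any data, symmetric or not, put $m=\max_i\|u_i^0\|_\infty$. The Malthusian solution satisfies*

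$$\|u_1(t)-u_2(t)\|_\infty\le m\,e^{r_{\max}t}\big(e^{-2\delta t}+\beta/\sqrt\delta\big).$$

*The right side tends to $0$ as $\delta\to\infty$, locally uniformly in $t>0$.*

*Proof.* Dividing $u$ by $me^{r_{\max}t}$, we may assume $m=1$ and $r_{\max}=0$. Then $0\le u\le\mathbf 1$ by Lemma 3. The difference $v=u_1-u_2$ satisfies

$$\partial_tv-\tfrac{\mu^2}2\Delta v+Wv=-\beta x_1(u_1+u_2),\qquad W=\tfrac12(|x|^2+\beta^2)+2\delta .$$

Since $W\ge2\sqrt\delta\,|x|$, the right side has modulus at most $\beta W/\sqrt\delta$. The function $y=e^{-2\delta t}+\beta/\sqrt\delta$ satisfies $y'+Wy\ge\beta W/\sqrt\delta$ and $y(0)\ge|v(0)|$. The proof of Lemma 3, applied to $y\pm v$ and the scalar operator $\frac{\mu^2}2\Delta-W$, gives $|v|\le y$. ∎
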